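\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\AD}{\mathtt{AD}}
\newcommand{\DC}{\mathtt{DC}}
\newcommand{\ZF}{\mathtt{ZF}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Baire}{\N^\N}
\newcommand{\Tree}{\N^{<\N}}
\newcommand{\cat}{\smallfrown}
\newcommand{\res}{\upharpoonright}
\newcommand{\graph}{\mathrm{graph}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\begin{abstract}
  We give a short proof of the open dihypergraph dichotomy of Carroy,
  Miller, and Soukup. Under the axiom of determinacy, a covering game
  that makes no reference to dihypergraphs reduces the dichotomy for
  arbitrary sets to the elementary case of analytic sets. The argument
  works in every dimension, countable or not. We also shorten the
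  derivation of the Jayne--Rogers theorem from the dichotomy.
\end{abstract}

\keywords{Coloring, covering game, determinacy, dichotomy}

\subjclass[2020]{Primary 03E15, 03E60; Secondary 26A21, 54H05}

\title[The open dihypergraph dichotomy via a covering game]
  {The open dihypergraph dichotomy via a covering game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

\subsection*{Basic notions}
We call a topological space \emph{analytic} if it is empty or a
continuous image of $\Baire$. Continuous images of Polish spaces are
analytic. By a \emph{$\sigma$-ideal} we mean a non-empty family closed
under subsets and countable unions; it need not be proper.

Fix a discrete space $D$ with at least two elements. The symbols
$\sqsubseteq$, $\sqsubset$, and $\cat$ stand for extension, proper
extension, and concatenation of sequences. For $t \in D^{<\N}$, the set
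of its extensions in $D^\N$ is denoted by $\calN_t$.

A \emph{$D$-dimensional dihypergraph} on a space $X$ is a set
$H \subseteq X^D$ of non-constant sequences, its \emph{hyperedges}. It
is \emph{box open} if each hyperedge lies in a set
$\prod_{d \in D} U_d \subseteq H$ whose factors are open. A subset of
$X$ is \emph{$H$-independent} if no hyperedge has all of its entries in
it, and an \emph{$\aleph_0$-coloring} of $H$ amounts to a cover of $X$
by countably many such sets. A \emph{homomorphism} is a map of vertices
that carries hyperedges to hyperedges. The basic example is the
dihypergraph
\[
  \bbH_{D^\N} = \bigcup_{t \in D^{<\N}} \prod_{d \in D} \calN_{t \cat (d)}
\]
on $D^\N$.

A function is \emph{$\sigma$-continuous with closed witnesses} if
countably many closed sets, on each of which it is continuous, cover its
domain.

\subsection*{Motivation}
In \cite{Feng}, the perfect set theorem was extended to a dichotomy for
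open graphs. In \cite{CMS}, Carroy, Miller, and Soukup extended it to
box-open dihypergraphs, and deduced theorems of Hurewicz,
Kechris--Louveau--Woodin, Lecomte--Zelen\'y, and Jayne--Rogers. In
\cite{SS}, their dichotomy was obtained in Solovay's model and for
generalized Baire spaces.

Most of the proof in \cite{CMS} concerns non-analytic sets. It uses a
game in which one player proposes the sides of a box one at a time,
while the other accepts or declines them. Strategies for the first
player are then translated into homomorphisms, and strategies for the
second into colorings. Our purpose is to show that neither translation
is needed. Apart from the analytic case, the only relevant property of
box-open dihypergraphs is that closures of independent sets are
independent.

\subsection*{The underlying dichotomy}
The theorem in question asserts that a box-open $D$-dimensional
dihypergraph has no $\aleph_0$-coloring exactly when $\bbH_{D^\N}$
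admits a continuous homomorphism to it. It was proved for analytic
Hausdorff spaces in \cite[Theorem 1.1]{CMS}, and for their subsets,
under $\AD$ and with $D = \N$, in \cite[Theorem 1.3]{CMS}. In
\S\ref{dichotomy}, we prove both statements from scratch, and remove the
restriction on $D$ from the second.

For analytic spaces we keep the short classical argument of
\cite{Feng,CMS}. The simplification lies in the passage to arbitrary
subsets. Here we use a game in which one player builds a point, and may
pass, while the other builds an $F_\sigma$ set. It shows that a set
belongs to a $\sigma$-ideal generated by closed sets as soon as its
analytic subsets do.

Principles of this kind are well known, and we claim no novelty for the
statement. In \cite{Louveau}, such ideals were studied through games,
and approximation by analytic sets was established in Solovay's model.
In \cite{Solecki}, positive analytic sets were shown to have positive
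$G_\delta$ subsets, and in \cite{DT}, this was extended to all sets in
Solovay's model. The resulting covering property implies the open
coloring axiom (see \cite[\S3]{GN}), and its relation to open
hypergraphs is the subject of work of Schlicht and Szir\'aki announced
in \cite{Sziraki}.

The closest game that we know of is in \cite[\S4]{Sabok}. There, too, a
point is played against an $F_\sigma$ set, and our treatment of the
first player is the one used there. That game is played on a tree
representing an analytic set, and the ideal restricts the legal moves.
Allowing passes makes both features unnecessary. The overall pattern is
that of Harrington's covering game for Lebesgue measurability (see
\cite[Chapter 33]{Jech}), and the idea of attaching a small set to each
of countably many positions goes back to \cite{Davis}.

\subsection*{Applications}
The applications in \cite{CMS} depend only on the statement of the
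dichotomy, and we revisit just the one with the longest derivation. This
is \cite[Theorem 5.2]{CMS}, a dichotomy form of the theorem of
\cite{JR} (see \cite{KMS} for another proof of the latter). In
\S\ref{sigma}, we use the same dihypergraph as \cite{CMS}, but replace a
six-condition recursion along an enumeration of $\Tree$ with a
construction that treats each node separately. Thinning arguments of
this general type are also used in \cite{CM}.

Our base theory is $\ZF + \DC$. It proves countable choice and the Baire
category theorem for complete metric spaces.

\section{The box-open dihypergraph dichotomy} \label{dichotomy}

Throughout this section, $D$ is an arbitrary discrete space with at
least two elements.

\begin{proposition} \label{closure}
  Suppose that $X$ is a subspace of an analytic space and $H$ is a
  box-open $D$-dimensional dihypergraph on $X$.
  \begin{enumerate}
    \item Closures in $X$ of $H$-independent sets are $H$-independent.
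    \item If $H$ has an $\aleph_0$-coloring, then no homomorphism from
      $\bbH_{D^\N}$ to $H$ is continuous.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For (1), note that every set $A \subseteq X$ is a continuous image of
  a subset of $\Baire$, so it has a countable dense subset. If
  $\overline{A}$ contains a hyperedge, take an open box
  $\prod_{d \in D} U_d \subseteq H$ around it. Selecting from each $U_d$
  the first point of the dense subset yields a hyperedge in $A$.

  For (2), use (1) to cover $X$ by closed $H$-independent sets $F_n$.
  If $\phi \colon D^\N \to X$ is continuous, then some $\phi^{-1}(F_n)$
  contains some $\calN_t$, by the Baire category theorem. As $\calN_t$
  contains the hyperedge $(t \cat (d, d, \ldots))_{d \in D}$, the map
  $\phi$ is not a homomorphism.
\end{proof}

We next give the classical argument for analytic spaces. This is the
only place in the section where a homomorphism is constructed.

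\begin{theorem} \label{analytic}
  Suppose that $X$ is an analytic space and $H$ is a box-open
  $D$-dimensional dihypergraph on $X$. Then exactly one of the following
  holds:
  \begin{enumerate}
    \item The dihypergraph $H$ has an $\aleph_0$-coloring.
    \item Some homomorphism from $\bbH_{D^\N}$ to $H$ is continuous.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Proposition \ref{closure}, we need only derive (2) from the failure
  of (1). Fix a continuous surjection $\pi \colon \Baire \to X$. Let $S$
  consist of those $s \in \Tree$ for which $H \res \pi(\calN_s)$ has no
  $\aleph_0$-coloring, and let $K$ consist of those points of $\Baire$
  whose initial segments are all in $S$. Then $\emptyset \in S$, and
  $H \res \pi(\Baire \setminus K)$ has an $\aleph_0$-coloring.

  For each $s \in S$, the set $\pi(\calN_s \cap K)$ therefore contains a
  hyperedge. Fix an open box $\prod_{d \in D} U_d \subseteq H$ around
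  it. As $\pi^{-1}(U_d)$ meets $\calN_s \cap K$, there is a proper
  extension $s_d \in S$ of $s$ with $\pi(\calN_{s_d}) \subseteq U_d$;
  take the first in a fixed enumeration of $\Tree$.

  Define $f \colon D^{<\N} \to S$ by $f(\emptyset) = \emptyset$ and
  $f(t \cat (d)) = f(t)_d$. The map $\phi \colon D^\N \to X$ given by
  $\phi(a) = \pi(\bigcup_{n \in \N} f(a \res n))$ is continuous. It is a
  homomorphism because
  $\prod_{d \in D} \phi(\calN_{t \cat (d)}) \subseteq
  \prod_{d \in D} \pi(\calN_{f(t)_d}) \subseteq H$ for all $t$.
\end{proof}

Determinacy enters only through the next fact.

\begin{proposition}[$\AD$] \label{covering}
  Suppose that $\calI$ is a $\sigma$-ideal on $\Baire$ generated by
  closed sets, $X \subseteq \Baire$, and every analytic subset of $X$ is
  in $\calI$. Then $X \in \calI$.
\end{proposition}

\begin{proof}
  In each round of our game, player I plays a natural number or passes,
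  after which player II plays a pair $(n, s) \in \N \times \Tree$. The
  moves of II produce the $F_\sigma$ set
  \[
    F = \Baire \setminus \bigcap_{n \in \N}
      \bigcup \{ \calN_s \mid \text{II plays } (n, s) \},
  \]
  and every $F_\sigma$ set is produced by some sequence of moves. If I
  plays infinitely many numbers, forming a point $x \in \Baire$, then he
  wins if and only if $x \in X \setminus F$. Otherwise, he wins if and
  only if $F \notin \calI$.

  Suppose that I has a winning strategy, and let $A \subseteq X$ be the
  set of points that it forms against the various plays of II. The plays
  against which it forms a point constitute a $G_\delta$ set, on which
  the point varies continuously. So $A$ is analytic, and is therefore
  contained in an $F_\sigma$ set $F \in \calI$. But then II defeats the
  strategy by producing $F$.

  Hence II has a winning strategy $\tau$. There are only countably many
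  runs according to $\tau$ in which I passes from some round on, and
  each produces a set in $\calI$. It remains to see that these sets
  cover $X$. Suppose that $x \in X$ is in none of them. For
  $n = 0, 1, \ldots$ in turn, let I pass until $\tau$ has played a pair
  $(n, s)$ with $s \sqsubset x$, and then play $x(n)$. He never waits
  forever, since the run would then be one of those just considered, and
  the set it produces would contain $x$. So he forms $x$, and
  $x \in X \setminus F$ by construction. This contradicts the choice of
  $\tau$.
\end{proof}

The general dichotomy now reduces to the analytic one.

\begin{theorem}[$\AD$] \label{determinacy}
  Suppose that $X$ is a subspace of an analytic space $Y$ and $H$ is a
  box-open $D$-dimensional dihypergraph on $X$. Then exactly one of the
  following holds:
  \begin{enumerate}
    \item The dihypergraph $H$ has an $\aleph_0$-coloring.
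    \item Some homomorphism from $\bbH_{D^\N}$ to $H$ is continuous.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Proposition \ref{closure}, we need only derive (1) from the failure
  of (2). We can assume that there is a continuous surjection
  $\pi \colon \Baire \to Y$. Let $\calI$ be the $\sigma$-ideal generated
  by the closed sets $F \subseteq \Baire$ for which $X \cap \pi(F)$ is
  $H$-independent.

  If $A \subseteq \pi^{-1}(X)$ is analytic, then Theorem \ref{analytic}
  covers $\pi(A)$ by $H$-independent sets $B_n \subseteq X$, for
  $n \in \N$. By Proposition \ref{closure}, the closed sets
  $\pi^{-1}(\overline{B_n})$ are among the generators of $\calI$, so
  $A \in \calI$. Proposition \ref{covering} now gives
  $\pi^{-1}(X) \in \calI$, from which (1) follows.
\end{proof}

Theorems \ref{analytic} and \ref{determinacy} contain
\cite[Theorems 1.1 and 1.3]{CMS}, since the restriction of a box-open
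dihypergraph to a subspace is box open there.

\section{Sigma-continuous functions with closed witnesses} \label{sigma}

Set $E = \Baire \cup \{ t \cat (\infty) \mid t \in \Tree \}$ and
$E_t = \{ a \in E \mid t \sqsubset a \}$. We topologize $E$ so that the
sets $E_{a \res k}$ form a neighborhood basis at $a \in \Baire$, and the
sets $\{ t \cat (\infty) \} \cup \bigcup_{n \ge k} E_{t \cat (n)}$ form
one at $t \cat (\infty)$. This is the compactification of $\Baire$ used
in \cite[\S5]{CMS}.

As there, we associate with each function $\pi \colon X \to Y$ between
metric spaces the $\N$-dimensional dihypergraph $H_\pi$ on $\graph(\pi)$
whose hyperedges are the sequences $(x_n, y_n)_{n \in \N}$ such that
$(x_n)_{n \in \N}$ has a limit $x$ and
$\pi(x) \notin \overline{\{ y_n \mid n \in \N \}}$. The first two parts
of the following fact are routine, and the new argument is in the third.

\begin{proposition} \label{translation}
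  Suppose that $\pi \colon X \to Y$ is a function between metric spaces.
  \begin{enumerate}
    \item The dihypergraph $H_\pi$ is box open.
    \item If $H_\pi$ has an $\aleph_0$-coloring, then $\pi$ is
      $\sigma$-continuous with closed witnesses.
    \item If some homomorphism from $\bbH_{\Baire}$ to $H_\pi$ is
      continuous, then there are a continuous map $\psi \colon E \to X$
      and a closed set $F \subseteq Y$ such that
      $(\pi \circ \psi) \res \Baire$ is continuous and
      $(\pi \circ \psi)^{-1}(F) = \Baire$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For (1), take a hyperedge as above, and $\epsilon > 0$ such that every
  $y_n$ is at distance at least $2\epsilon$ from $\pi(x)$. Moving each
  $x_n$ by less than $2^{-n}$ and each $y_n$ by less than $\epsilon$,
  within $\graph(\pi)$, yields another hyperedge.

  For (2), it is enough to show that $\pi \res \overline{A}$ is
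  continuous whenever $\graph(\pi \res A)$ is $H_\pi$-independent. If
  $x_n \in A$ and $x_n \to x$, then $\pi(x_n) \to \pi(x)$, as otherwise
  a subsequence would give a hyperedge. So for each $x \in \overline{A}$
  and closed neighborhood $C$ of $\pi(x)$, there is an open neighborhood
  $U$ of $x$ with $\pi(A \cap U) \subseteq C$. The same observation then
  gives $\pi(\overline{A} \cap U) \subseteq C$.

  For (3), write the homomorphism as $a \mapsto (f(a), g(a))$, so that
  $g = \pi \circ f$. Fix $t \in \Tree$. For every
  $(a_n)_{n \in \N} \in \prod_{n \in \N} \calN_{t \cat (n)}$, the
  sequence $(f(a_n))_{n \in \N}$ converges. Alternating between two such
  sequences shows that the limit $x_t$ depends only on $t$. Set
  $y_t = \pi(x_t)$. Then:
  \begin{enumerate}
    \item[(a)] Every neighborhood of $x_t$ contains
      $f(\calN_{t \cat (n)})$ for all large $n$.
    \item[(b)] Some open neighborhood $W_t$ of $y_t$ misses
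      $g(\calN_{t \cat (n)})$ for all large $n$.
  \end{enumerate}
  Indeed, were (a) or (b) to fail, we could choose the points $a_n$ so
  that $f(a_n) \not\to x_t$, or so that a subsequence of
  $(g(a_n))_{n \in \N}$ converges to $y_t$.

  Extend $f$ to $\overline{f} \colon E \to X$ by
  $\overline{f}(t \cat (\infty)) = x_t$. Then
  $\overline{f}(E_t) \subseteq \overline{f(\calN_t)}$ for all $t$. As
  each point of $X$ has a basis of closed neighborhoods, (a) and the
  continuity of $f$ imply that $\overline{f}$ is continuous.

  Call $e \colon \Tree \to \Tree$ \emph{admissible} if for each $t$
  there are $k_0 < k_1 < \cdots$ such that
  $e(t) \cat (k_n) \sqsubseteq e(t \cat (n))$ and $W_{e(t)}$ misses
  $g(\calN_{e(t \cat (n))})$ for all $n$. Such a map induces a
  continuous map $\overline{e} \colon E \to E$, given by
  $\overline{e}(a) = \bigcup_{n \in \N} e(a \res n)$ on $\Baire$ and by
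  $\overline{e}(t \cat (\infty)) = e(t) \cat (\infty)$ elsewhere. Put
  $\psi = \overline{f} \circ \overline{e}$, and let $F$ be the closure
  of $g(\overline{e}(\Baire))$. As $\pi \circ \psi$ agrees with
  $g \circ \overline{e}$ on $\Baire$ and sends $t \cat (\infty)$ to
  $y_{e(t)}$, we need only find an admissible $e$ such that
  $y_{e(t)} \notin F$ for all $t$. Set $F_u = \overline{g(\calN_u)}$ for
  all $u \in \Tree$.

  Suppose first that there exists $u$ such that every extension of $u$
  has a further extension $v$ with $y_v \notin F_u$. Using (b),
  recursively construct an admissible $e$ whose values are all such
  sequences $v$. Then $F \subseteq F_u$, and we are done.

  Otherwise, every $u$ has an extension $u^*$ such that $y_v \in F_u$
  for all $v \sqsupseteq u^*$. Then $g$ is not constant on any
  $\calN_u$, since its value would be $y_{u^*}$, contradicting (b) at
  $u^*$. By continuity, every $g(\calN_u)$ is therefore infinite.

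  Set $e(\emptyset) = \emptyset$. Given $e(t)$, choose
  $a_k \in \calN_{e(t) \cat (k)}$, for all $k$ large enough for (b) at
  $e(t)$, so that the points $g(a_k)$ are distinct. Every infinite
  metric space has an infinite discrete subspace, so there are
  $k_0 < k_1 < \cdots$ for which the points $g(a_{k_n})$ have pairwise
  disjoint open neighborhoods $V_{t \cat (n)}$. For each $n$, take $u$
  such that $e(t) \cat (k_n) \sqsubseteq u \sqsubset a_{k_n}$ and
  $F_u \subseteq V_{t \cat (n)}$, and set $e(t \cat (n)) = u^*$.

  The resulting map $e$ is admissible. For each non-empty $s$, the set
  $V_s$ contains both $g(\overline{e}(\calN_s))$ and the points
  $y_{e(t)}$ with $s \sqsubseteq t$. So
  \[
    W = W_{e(t)} \cap \bigcap_{0 < m \le |t|} V_{t \res m}
  \]
  is a neighborhood of $y_{e(t)}$. Let $a \in \Baire$. If
  $t \sqsubset a$, then $g(\overline{e}(a)) \notin W_{e(t)}$. If not,
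  take the least $m$ with $a \res m \neq t \res m$; then
  $g(\overline{e}(a))$ lies in $V_{a \res m}$, which is disjoint from
  $V_{t \res m}$. Thus $W$ misses $g(\overline{e}(\Baire))$, so
  $y_{e(t)} \notin F$.
\end{proof}

Combining this with \S\ref{dichotomy} gives the desired application.

\begin{theorem} \label{jaynerogers}
  Suppose that $\pi \colon X \to Y$ is a function between separable
  metric spaces, and that either $X$ is analytic and $\pi$ is Borel, or
  $\AD$ holds. Then exactly one of the following holds:
  \begin{enumerate}
    \item The map $\pi$ is $\sigma$-continuous with closed witnesses.
    \item There are a continuous map $\psi \colon E \to X$ and a closed
      set $F \subseteq Y$ such that $(\pi \circ \psi) \res \Baire$ is
      continuous and $(\pi \circ \psi)^{-1}(F) = \Baire$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The graph of $\pi$ is a subspace of a Polish space, and is analytic
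  under the first hypothesis. So Proposition \ref{translation}, together
  with Theorem \ref{analytic} or \ref{determinacy}, yields (1) or (2).

  Condition (1) implies that preimages of closed sets under $\pi$ are
  $F_\sigma$. Condition (2) implies that $\pi^{-1}(F)$ is not, because
  $\Baire$ is not $F_\sigma$ in $E$. Indeed, among countably many closed
  subsets of $E$ covering $\Baire$, one contains some $\calN_t$ by the
  Baire category theorem, and hence contains $t \cat (\infty)$.
\end{proof}

The last paragraph also shows that such a function is
$\sigma$-continuous with closed witnesses if and only if preimages of
closed sets are $F_\sigma$. This is the Jayne--Rogers theorem for
separable spaces, together with its extension under $\AD$ from
\cite{CMS}.

\end{document}
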